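# A Hessian Orbital Curvature and Hyperscaling at ISCOs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee, Bhamidipati and Mukherji recently postulated a metric on the space of circular orbits and found, for two static black holes, that its curvature diverges at the innermost stable circular orbit (ISCO). We derive an orbital metric from the mechanics of the orbits. It is the Hessian of the energy with respect to the angular momentum and the logarithm of the radial action. Its curvature $R$ on circular orbits is given exactly by the epicyclic frequency or the Lyapunov exponent. For differentially rotating equatorial orbits in any analytic stationary axisymmetric spacetime, $R$ diverges if and only if the orbit is marginally stable. The divergence obeys hyperscaling: at a generic ISCO, $R$ times the height of the potential barrier tends to $-1/3$ on the stable branch, whatever the background. Nearby eccentric orbits follow a universal hypergeometric scaling function. We give closed forms for Kerr black holes and for AdS black holes in any dimension. We also find the singularities of the earlier metric for general backgrounds, and show that it has a fifth order pole on stable orbits of Schwarzschild AdS$_4$.

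## 1 Introduction

A particle on a stable circular orbit around a black hole sits at the bottom of a radial potential well. Lowering its angular momentum makes the well shallower, until the well disappears at the ISCO [1]. There the stable orbit merges with the unstable orbit on top of the barrier.

This merger is a saddle-node bifurcation. Its cubic normal form governs the transition from inspiral to plunge [2, 3], and it produces mean field scaling relations among the orbital quantities [4].

Thermodynamic geometry describes critical behavior through the Hessian of the energy [5] or of the entropy [6]. Near a critical point the scalar curvature is expected to be inversely proportional to the singular part of the free energy, with a universal coefficient [6]. We refer to a relation of this type as hyperscaling. Curvature singularities also occur at spinodals [7], and Fisher metrics have been used to identify approaching bifurcations [8].

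Mukherjee, Bhamidipati and Mukherji [9] brought these ideas to ISCOs. For a one parameter family of black holes with Hawking temperature $T_H$, they proposed

$$ds^2_{\rm resp}=\frac{\alpha C_\Omega}{E^2}dE^2+\frac{\chi_E}{E}d\Omega^2,\qquad C_\Omega=\Big(\frac{\partial E}{\partial T_H}\Big)_\Omega,\qquad \chi_E=-\Big(\frac{\partial L}{\partial\Omega}\Big)_E. \tag{1.1}$$

Here $E$, $L$ and $\Omega$ are the energy, angular momentum and angular velocity of a circular orbit, and $\alpha$ is a scale chosen case by case. We call this the response metric. They found $R_{\rm resp}\sim(E-E_{\rm ISCO})^{-2}$ for Schwarzschild and Schwarzschild AdS$_5$ black holes. They asked whether (1.1), or a close relative, follows from a potential or an ensemble, whether it obeys hyperscaling, what its sign and size mean, and whether it extends to rotating black holes.

We answer these questions with a close relative of (1.1). The starting point is Helmholtz's theorem that the logarithm of the action of a periodic motion is an exact entropy [10]. Its application to Kepler orbits is classical [11]. The Weinhold metric of this entropy needs neither a scale $\alpha$ nor a family of backgrounds. We show that its curvature on circular orbits satisfies

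$$R=-\frac12\,\frac{d^2\ln|\kappa|/dL^2}{d\Omega/dL},\qquad R\,D\to-\frac13\quad\text{at a generic ISCO}, \tag{1.2}$$

where $\kappa$ is the epicyclic frequency, $D$ is the barrier height, and the limit is taken along the stable branch.

Section 2 gives the construction and the general results. Sections 3 and 4 treat Kerr and AdS black holes. Section 5 returns to (1.1) and analyzes it for general backgrounds. We conclude in section 6. The longer derivations are in appendix A.

## 2 General construction of the Hessian geometry

Consider a stationary axisymmetric spacetime of any dimension with a totally geodesic equatorial plane,

$$ds^2=-N^2dt^2+\varpi^2(d\phi-\omega\,dt)^2+g_{rr}dr^2 . \tag{2.1}$$

The coefficients are analytic in $r$, and $N,\varpi,g_{rr}>0$. The energy per unit rest mass of a particle in this plane is

$$H=\omega L+N\sqrt{1+\frac{L^2}{\varpi^2}+\frac{p_r^2}{g_{rr}}}=V(r,L)+\frac{p_r^2}{2m(r,L)}+O(p_r^4),\qquad m>0. \tag{2.2}$$

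Subscripts $r,L,\Omega,T$ on a function denote derivatives. Circular orbits solve $V_r=0$, and have

$$E=E_c(L)=V,\qquad \Omega=V_L,\qquad \kappa^2=V_{rr}/m .$$

They are stable for $\kappa^2>0$. For $\kappa^2<0$, $|\kappa|$ is the Lyapunov exponent [12]. Stability always means radial stability here, and we exclude families on which $\kappa$ vanishes identically.

Our hypothesis on the circular orbits is

$$\Sigma\equiv V_{rL}^2-V_{rr}V_{LL}\neq0 . \tag{2.3}$$

Away from marginal orbits this says $d\Omega/dL\ne0$, so that neighboring orbits rotate differentially. It holds for all the black holes of sections 3 and 4. The map $(r,L)\mapsto(V_r,V_L)$ has Jacobian $-\Sigma$. Hence $\Omega$ is an analytic coordinate along the circular orbits, including at the ISCO, and

$$\frac{dr}{d\Omega}=\frac{V_{rL}}{\Sigma},\qquad \chi\equiv-\frac{dL}{d\Omega}=\frac{m\kappa^2}{\Sigma}. \tag{2.4}$$

**The potential.** A bound orbit has radial action $J=\frac1{2\pi}\oint p_r\,dr$. The action-angle relation $dE=\Omega_{\rm rad}\,dJ+\Omega\,dL$ (see [13] for Kerr) can be written as

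$$dE=T\,dS+\Omega\,dL,\qquad S=\ln J,\qquad T=\Omega_{\rm rad}J=\langle p_r\dot r\rangle . \tag{2.5}$$

Here $\Omega_{\rm rad}$ is the radial frequency and $\Omega$ is now the mean angular velocity. The quantity $T$ is the equipartition temperature of the radial motion and is unrelated to $T_H$. Circular orbits are the states with $T=0$.

Near an unstable circular orbit we use the tunneling action $J=\frac1{2\pi}\oint|p_r|\,dr$ under the barrier. We then define $T$ and $\Omega$ as the derivatives of $E(S,L)$, so that $T<0$.

The orbital metric is the Hessian of $E(S,L)$. In terms of $\mathcal F=E-TS$,

$$g=dT\,dS+d\Omega\,dL=-\mathcal F_{TT}\,dT^2+\mathcal F_{LL}\,dL^2=\frac{C_L}{T}dT^2-\frac{dL^2}{\chi_T}, \tag{2.6}$$

with $C_L=(\partial E/\partial T)_L$ and $\chi_T=-(\partial L/\partial\Omega)_T$. Like (1.1), it is diagonal and built from a heat capacity and an angular susceptibility.

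The metric does not depend on the radial coordinate. It is also invariant under $\phi\to c\phi+bt$, which rescales $L$ and adds a term linear in $L$ to $E$.

**Result 1 (curvature of circular orbits).** *At every circular orbit with $\kappa\neq0$, the metric (2.6) extends analytically and nondegenerately to $T=0$ in the coordinate $\rho=2|T|^{1/2}$. Its scalar curvature there is*

$$R=-\frac{(\ln|\kappa|)_{LL}}{2\,\Omega_L}=\frac12\frac{d}{d\Omega}\Big(\frac1\chi\frac{d\ln|\kappa|}{d\Omega}\Big). \tag{2.7}$$

*On stable orbits, the canonical ensemble of the radial motion at fixed $L$ gives the same curvature.*

The derivation is in appendix A.1. It also gives

$$\chi_T=\chi\,\big[1+2RT+O(T^2)\big]. \tag{2.8}$$

So $2R$ is the temperature coefficient of the angular susceptibility. The sign of $R$ tells whether radial excitation increases or decreases $|\chi_T|$.

**Result 2 (marginal stability and hyperscaling).** *Under (2.3), $R$ is analytic at every circular orbit with $\kappa\neq0$ and has a pole at every orbit with $\kappa=0$. If $\kappa^2$ has a zero of order $n$ at $(E_*,L_*,\Omega_*)$, the pole has order $n+2$ in $\Omega$, and*

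$$R\,E_{\rm sing}\to\frac{n(n+1)}{4(n+2)},\qquad E_{\rm sing}\equiv E-E_*-\Omega_*(L-L_*). \tag{2.9}$$

*For $n=1$, let $D(L)$ be the energy of the unstable orbit minus that of the stable orbit with the same $L$. Then*

$$R\,D\to-\tfrac13\ \ \text{(stable branch)},\qquad R\,D\to+\tfrac13\ \ \text{(unstable branch)}. \tag{2.10}$$

Analyticity follows from (2.4) and (2.7). For the rest, put $s=\Omega-\Omega_*$. By (2.4), $\chi=c\,s^n(1+O(s))$ with $c\neq0$. Also $d\ln|\kappa|/d\Omega=n/(2s)+O(1)$. Using (2.7) and $dE=\Omega\,dL$, we obtain

$$R=-\frac{n(n+1)}{4c\,s^{n+2}}\,(1+O(s)),\qquad E_{\rm sing}=-\int_0^s s'\chi\,ds'=-\frac{c\,s^{n+2}}{n+2}\,(1+O(s)). \tag{2.11}$$

Their product gives (2.9).

For $n=1$ we have $L-L_*\simeq-cs^2/2$, so the second orbit with the same $L$ lies at $-s+O(s^2)$. Its energy exceeds that of the first by $\frac23cs^3(1+O(s))$. This difference is $D$ if the first orbit is stable and $-D$ otherwise. Since $R\simeq-1/(2cs^3)$, (2.10) follows.

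Three consequences are worth noting.

- The coefficient of the pole never vanishes, so the curvature cannot miss a marginal orbit.
- Near a generic ISCO, $-1/(3R)$ is asymptotically the energy needed, at fixed $L$, to lift the particle over the barrier.
- For $n=1$ and $\Omega_*\ne0$, $|R|\sim|E-E_*|^{-3/2}$. The exponent $3/2$ is that of a mean field spinodal.

**Result 3 (eccentric orbits).** *Near a marginal orbit with $n=1$, label the bound orbits in the well by $\xi=(E-E_c(L))/D(L)\in[0,1)$, where $E_c$ refers to the stable orbit. As $L\to L_*$ at fixed $\xi$,*

$$R\,D\to\Phi(\xi)=\frac1{\sqrt W}\frac{d}{d\xi}\Big(\frac{B'-1}{\sqrt W}\Big), \tag{2.12}$$

*where primes denote $d/d\xi$ and*

$$\theta=\frac{\xi\,{}_2F_1(\frac16,\frac56;2;\xi)}{{}_2F_1(\frac16,\frac56;1;\xi)},\qquad B=\frac59\theta+\frac{2\xi-1}{6},\qquad W=1-\frac{\theta'B}{\theta}. \tag{2.13}$$

*The function $\Phi$ is the same for all backgrounds and is analytic on $[0,1)$. It satisfies $\Phi(0)=-1/3$, and $\Phi\simeq12/[(1-\xi)\ln(1-\xi)]$ as $\xi\to1$.*

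The derivation is in appendix A.2. In the scaling limit the curvature is thus finite throughout the well and diverges at the separatrix.

## 3 Four dimensional Schwarzschild and Kerr black holes

All our examples have equatorial metrics of the form

$$ds^2=-\frac{\Delta}{r^2}(dt-a\,d\phi)^2+\frac{[a\,dt-(r^2+a^2)d\phi]^2}{r^2}+\frac{r^2}{\Delta}dr^2,\qquad \Delta=r^2f(r)+a^2 . \tag{3.1}$$

For $a=0$ this is the static metric with lapse function $f$. We take $\nu>0$ below and describe counter-rotating orbits by $a<0$. Define

$$\nu^2=\frac{f_r}{2r},\qquad Y=1+a\nu,\qquad Z=f+2a\nu-r^2\nu^2,\qquad \mathcal K=4\nu^2Z+\frac{\Delta}{r}(\nu^2)_r . \tag{3.2}$$

Timelike circular orbits have $Z>0$. Appendix A.3 shows that

$$\Omega=\frac\nu Y,\qquad \kappa^2=\frac{\mathcal K}{Y^2},\qquad \frac{dL}{dr}=\frac{rY\mathcal K}{2\nu Z^{3/2}}, \tag{3.3}$$

and that (2.3) is equivalent to $(\nu^2)_r\neq0$. Equation (2.7) becomes

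$$R=-\frac{Y^2}{2\nu_r}\frac{d}{dr}\Big[\frac{\nu Z^{3/2}}{rY\mathcal K}\,\frac{d}{dr}\ln\frac{|\mathcal K|}{Y^2}\Big]. \tag{3.4}$$

For Kerr, take $M=1$, $|a|<1$, $f=1-2/r$ and $v=r^{-1/2}$. Then $\nu=v^3$, so (2.3) holds, and

$$Z=1-3v^2+2av^3,\qquad \mathcal K=v^6P,\qquad P=1-6v^2+8av^3-3a^2v^4 .$$

Since $dP/dv=-12v(1-av)^2<0$ outside the horizon, the ISCO $P=0$ is unique and has $n=1$. The curvature is

$$R=\frac{Y^2}{2v^2}\frac{d}{dv}\Big[\frac{vZ^{3/2}\big(P-2v^2(1-av)^2Y\big)}{Y^2P^2}\Big]\simeq-\frac{24v^2(1-av)^4\,YZ^{3/2}}{P^3}, \tag{3.5}$$

where the last form holds near the ISCO. For each subextremal spin and each sense of rotation, this is the only pole on the timelike circular orbits.

For Schwarzschild, with $x=M/r$, this reduces to

$$R=\frac{\sqrt{1-3x}\,(1-12x)(1-6x+24x^2)}{2x(1-6x)^3}. \tag{3.6}$$

Its main features are the following.

- **The ISCO.** Here $R\simeq-\sqrt2/(1-6x)^3$, and (2.10) can be checked directly. The extrema $x,\tilde x$ of $V^2=(1-2x)(1+L^2x^2)$ obey $x+\tilde x=1/3$. Their energies satisfy $\tilde E^2-E^2=L^2(\tilde x-x)^3$. With $L_*^2=12$ and $E_*^2=8/9$, this gives $D\simeq(1-6x)^3/(3\sqrt2)$, so $RD\to-1/3$.
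- **The zero.** The curvature vanishes only at $r=12M$. This is the stable orbit with $L=4M$, the angular momentum of the marginally bound orbit.
- **The endpoints.** We have $R\to0$ at the photon sphere and $R\simeq r/(2M)$ at infinity.

## 4 AdS black holes in any dimension

Set the AdS radius to one and let $k=d-3\ge1$. After a rescaling of $\phi$, the singly rotating Kerr AdS black hole with $|a|<1$ [14] has the form (3.1) with

$$f=1+a^2+r^2-\frac{\mu}{r^k},\qquad \nu^2=1+\frac{k\mu}{2r^{k+2}} . \tag{4.1}$$

Since $(\nu^2)_r<0$, Results 1–3 and formula (3.4) apply in every dimension.

They also apply to neutral particles around Reissner–Nordström black holes, with or without the AdS term. For any static metric, $r^2(\nu^2)_r=-Z_r$. With $f=1+r^2-\mu r^{-k}+q^2r^{-2k}$ we have

$$Z=1-\tfrac12(k+2)\mu r^{-k}+(k+1)q^2r^{-2k}.$$

A horizon requires $\mu^2\ge4q^2$. For $q\neq0$, $Z$ is therefore a quadratic in $r^{-k}$ with two distinct positive roots, and $Z_r>0$ outside the photon sphere.

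For Schwarzschild AdS, write $X=\mu/r^k$. Then $Z=1-\frac12(k+2)X$ and

$$\mathcal K=4-\frac{(k+2)(k+4)}{2}X+\frac{kX}{2r^2}\big[2-k-(k+2)X\big]. \tag{4.2}$$

This is negative at the photon sphere and tends to $4$ at infinity. For $k\ge2$ it has $\mathcal K_r>0$. For $k=1$ it is positive for $X\le1/3$ and has $\mathcal K_r>0$ for $X>1/3$. In every dimension there is thus exactly one marginal orbit, and it has $n=1$.

In five dimensions, with $y=1/r$, we have $\Omega^2=1+\mu y^4$, $Z=1-2\mu y^2$ and $\mathcal K=4P_5$, where $P_5=1-3\mu y^2-\mu^2y^6$. Then

$$R=-\frac{3\Omega}{8y^3}\frac{d}{dy}\Big[\frac{y^4\Omega^3Z^{3/2}}{P_5^2}\Big]\simeq-\frac{9\mu y^2\Omega^6Z^{3/2}}{2P_5^3}, \tag{4.3}$$

where the last form holds near the ISCO. The curvature tends to $-3/2$ at infinity. Unlike $R_{\rm resp}$, it has no singularity at the minimum Hawking temperature.

## 5 The response metric for general backgrounds

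Let the background (2.1) depend analytically on a parameter $p$, and assume (2.3). Then $(\Omega,p)$ are coordinates on the circular orbits. Define

$$\Psi=\partial_pV,\qquad \Gamma=(\partial E/\partial p)_\Omega,\qquad T_H'=dT_H/dp .$$

We assume that $\alpha(p)>0$ is analytic and that $E,\Omega,\Psi$ are nonzero.

The two expressions $dE=\Omega\,dL+\Psi\,dp$ and $dE=\Gamma\,dp-\Omega\chi\,d\Omega$ give $C_\Omega=\Gamma/T_H'$ and $\chi_E=\chi\Psi/\Gamma$. The components of (1.1) are therefore

$$F=\frac{\alpha\Gamma}{T_H'E^2},\qquad G=\frac{\chi\Psi}{\Gamma E},\qquad FG=\frac{\alpha\chi\Psi}{T_H'E^3}. \tag{5.1}$$

The determinant contains the factor $\chi\propto\kappa^2$. This explains the two mechanisms seen in [9]. If $\Gamma\ne0$ at the ISCO, then $G$ vanishes there. In a scale invariant family $\Gamma\propto\chi$, and $F$ vanishes instead.

**Result 4 (poles of the response curvature).** *$R_{\rm resp}$ is analytic wherever $\chi\Gamma T_H'\neq0$. Where exactly one of these factors vanishes, it behaves as follows at fixed $\Omega$.*

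*(i) On an ISCO curve $p=p_*(\Omega)$ with $\partial_p\chi\ne0$,*

$$(E-E_*)^2R_{\rm resp}\to\mathcal A=\frac1{2F}+\frac{\Omega E\Gamma^2}{2\Psi}\frac{dp_*}{d\Omega}. \tag{5.2}$$

*(ii) At a zero $p_0$ of $T_H'$ of order $l$,*

$$R_{\rm resp}\simeq-\frac{l(l+2)}{2G}\Big(\frac{\Omega\chi}{\Gamma}\Big)^2\frac1{(p-p_0)^2}. \tag{5.3}$$

*(iii) At a zero of $\Gamma$ with $\partial_p\Gamma\neq0$,*

$$R_{\rm resp}\simeq-\frac{3T_H'E^2(\partial_p\Gamma)^2}{\alpha\,\Gamma^5}. \tag{5.4}$$

*(iv) In a scale invariant family with $\alpha=T_H$, $\chi$ and $\Gamma$ vanish together. At an ISCO with $n=1$ and $L\ne0$,*

$$(E-E_*)^2R_{\rm resp}\to-\frac{3E^2}{8\,\Omega^2\,(\partial^2E/\partial\Omega^2)_p}. \tag{5.5}$$

The derivation is in appendix A.4. Case (iv) covers Kerr at fixed $a/M$, and reproduces the Schwarzschild coefficient $-9\sqrt2/4$ of [9]. Case (ii) shows that a van der Waals critical point of the black hole ($l=2$) changes the factor $l(l+2)/2$ from $3/2$ to $4$ but leaves the exponent unchanged. Asymptotically flat Schwarzschild black holes with $d\ge5$ have $\chi\Gamma T_H'\ne0$ everywhere, which confirms the expectation of [9] that they show no singularity.

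Result 4 also shows two ways in which $R_{\rm resp}$ fails to track stability.

**A pole on stable orbits.** Take Schwarzschild AdS with $p=\mu$, and put $\sigma=1/(\Omega^2-1)$. Then $r^2=k\sigma X/2$ and $E=f/\sqrt Z$. At fixed $\Omega$ we have $X\propto\mu^{2/(k+2)}$, so $\Gamma$ is a positive multiple of

$$Z^{3/2}\frac{\partial E}{\partial X}=\frac{k\sigma}2+\frac{k-2}4+\frac{k+2}4\Big(1-\frac{k\sigma}2\Big)X . \tag{5.6}$$

For $k\geq2$ this linear function is positive at $X=0$ and at $Z=0$, so it has no zero in between. In four dimensions, with $\mu=2M$, it has a simple zero at

$$\frac Mr=\frac{\Omega^2-3}{3(2\Omega^2-3)},\qquad \Omega^2>3 . \tag{5.7}$$

These orbits have $X<1/3$, so they are stable by (4.2). They also have $r^2<1/12$, so the horizon radius is below the minimum temperature value $1/\sqrt3$ and $T_H'\ne0$. By (5.4), $R_{\rm resp}$ has a fifth order pole on them, for every choice of $\alpha$. An example is $\Omega=2$, $r=15M$, $M=1/(45\sqrt5)$.

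**A vanishing amplitude.** For Schwarzschild AdS$_5$ with $\alpha=1$ and horizon radius $h$, equation (5.2) gives

$$\mathcal A=\frac{E\,\Omega^4(1+h^2)(2h^2-1)}{8\pi h(1+2h^2)}+\frac{6\Omega^6}{(\Omega^2-1)^4(\Omega^2+2)^2}. \tag{5.8}$$

This is positive for $h^2\ge1/2$. As $\Omega\to\infty$ we have $h\simeq\Omega^{-3}$ and $E\to1$, so $\mathcal A\simeq-\Omega^7/(8\pi)$. Hence $\mathcal A$ vanishes at the ISCO of some small black hole, and the law $R_{\rm resp}\sim(E-E_*)^{-2}$ fails there.

By Result 2, neither failure occurs for the Hessian curvature.

## 6 Conclusion

We derived an orbital metric from the fundamental relation $E(S,L)$ of bound geodesics. On differentially rotating circular orbits its curvature is singular exactly at marginal stability, and it is then inversely proportional to the singular part of the energy, with a universal coefficient. For this metric, the questions of [9] about a potential, an ensemble, the epicyclic frequency, hyperscaling and rotation all have positive answers.

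The metric is not positive definite in general. On stable Kepler-like orbits $\Omega_L<0$, which is the familiar negative moment of inertia of gravitating orbits [15]. The canonical ensemble is therefore taken at fixed $L$. If (2.3) fails at a stable orbit, the metric degenerates and (2.7) may have a pole there.

We treated test particles and radial stability only. Inclined orbits would bring in a second action, and it would be interesting to see whether the resulting three dimensional geometry detects vertical instabilities in the same way.

## A Derivations

We use the curvature of a diagonal metric $F\,(dx^1)^2+G\,(dx^2)^2$, with the sign convention of [9]:

$$R=-\frac{G_{,11}+F_{,22}}{FG}+\frac{G_{,1}^2+F_{,2}G_{,2}}{2FG^2}+\frac{F_{,2}^2+F_{,1}G_{,1}}{2F^2G}. \tag{A.1}$$

### A.1 Circular orbits

Let $\epsilon=E-E_c(L)$. At a stable orbit, $H$ has a nondegenerate minimum in $(r,p_r)$. At an unstable orbit, $H(r,ip_r)$ is real and has a nondegenerate maximum.

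By the analytic Morse lemma with parameters, there are coordinates in which $H-E_c=\pm\frac12(X_1^2+X_2^2)$. The area element in these coordinates is analytic and equals $|\kappa|^{-1}dX_1dX_2$ at the origin. Odd terms of its Taylor series drop out on integration over a disc. Hence

$$J=|\epsilon/\kappa|\,\big(1+\epsilon\,b(\epsilon,L)\big) \tag{A.2}$$

with $b$ analytic. It follows that $T=1/(\partial S/\partial E)_L=\epsilon+O(\epsilon^2)$ is analytic and invertible in $\epsilon$. The free energy is

$$\mathcal F=E_c(L)+T-T\ln|T|+T\ln|\kappa|+T^2\varphi(T,L), \tag{A.3}$$

with $\varphi$ analytic. Substituting this in (2.6) and setting $T=\pm\rho^2/4$ gives

$$g=\pm\big(1+O(\rho^2)\big)d\rho^2+\Big(\Omega_L\pm\frac{\rho^2}4(\ln|\kappa|)_{LL}+O(\rho^4)\Big)dL^2 . \tag{A.4}$$

The coefficients are analytic in $(\rho^2,L)$, and $\Omega_L=-1/\chi$ is finite and nonzero by (2.4). At $\rho=0$ only the term $-G_{,11}/(FG)$ of (A.1) survives. This gives (2.7), and the coefficient of $dL^2$ gives (2.8).

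For the canonical ensemble, confine the particle to the well with a smooth cutoff $\eta(\epsilon)\geq0$ that equals one near $\epsilon=0$. The partition function is

$$\mathcal Z=\frac1{2\pi}\int\eta\,e^{-H/T}dr\,dp_r=T\,e^{-E_c/T}\int_0^\infty e^{-u}\Big(\eta\,\frac{\partial J}{\partial\epsilon}\Big)(Tu,L)\,du .$$

By dominated convergence, the last integral is smooth up to $T=0$, where it equals $1/\kappa$. Thus $-T\ln\mathcal Z$ has the form (A.3) with a smooth $\varphi$ and without the term $T$. That term does not enter $g$, so $R$ at $T=0$ is unchanged and is independent of the cutoff. In this ensemble $C_L={\rm Var}(H)/T^2$, and $g/T$ is the Ruppeiner metric [6, 16].

### A.2 The scaling function

At a marginal orbit, (2.3) gives $V_{rL}\ne0$. By (2.4), $dV_{rr}/d\Omega=V_{rrr}/V_{rL}$ there, so $n=1$ means $V_{rrr}\ne0$. Set $r=r_*+\delta q$, $L=L_*+\delta^2u$ and $p_r=\delta^{3/2}p_q$. Then

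$$\delta^{-3}\big[H-E_*-\Omega_*(L-L_*)\big]=\frac{p_q^2}{2m}+\frac{V_{rrr}}6q^3+V_{rL}\,uq+O(\delta), \tag{A.5}$$

and the left side is analytic in $\delta$. The area inside a regular closed level curve therefore converges, with all its derivatives, to that of the cubic oscillator.

The rescaling shifts $S$ by a constant and multiplies both $g$ and $D$ by $\delta^3$. Hence $RD$ converges to its value for the cubic oscillator, provided the limiting metric is nondegenerate. We verify this below.

For the cubic oscillator, $D\propto|u|^{3/2}$, the energy is $De$ with $e=\xi-\frac12$, and $J\propto D^{5/6}j(\xi)$. Here

$$j=\oint\sqrt U\,dq,\qquad U=e-\tfrac32q+2q^3,$$

after a rescaling of $q$. With $j_1=\oint q\sqrt U\,dq$, integration by parts gives

$$5j=6ej'-6j_1',\qquad 7j_1=6ej_1'-\tfrac32j'.$$

Eliminating $j_1$ gives $\xi(1-\xi)j''=\frac5{36}j$. The solution that vanishes at $\xi=0$ is $j\propto\xi\,{}_2F_1(\frac16,\frac56;2;\xi)$, a known result [17]. The function in (2.13) is $\theta=j/j'$, and it obeys

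$$\theta'=1-\frac{5\theta^2}{36\,\xi(1-\xi)} . \tag{A.6}$$

Put $\tau=\ln D$. Then $dS=\frac56d\tau+d\xi/\theta$ and $T=D\theta$. The rescaled angular velocity is $\frac{3D}{2u}(e-\frac56\theta)$, and $du=\frac23u\,d\tau$. Equation (2.6) becomes

$$g=D\,\hat g,\qquad \hat g=\frac{\theta'}{\theta}d\xi^2+2\,d\xi\,d\tau+B\,d\tau^2,\qquad \det\hat g=-W . \tag{A.7}$$

*Nondegeneracy.* We show that $W>0$ on $(0,1)$. The Taylor coefficients of $j$ are positive, so $0<\theta<\xi$. By (A.6), $\theta'<1$ everywhere and $\theta'>31/36$ on $(0,\frac12]$. Thus $\theta(\frac12)>31/72>3/8$. Any zero of $\theta'$ has $\xi>\frac12$, and (A.6) gives $\theta''<0$ there. So $\theta'$ changes sign at most once.

- Where $\theta'\le0$, we have $\xi>\frac12$. Hence $B>0$ and $W\ge1$.
- Where $\theta'>0$, we have $\theta>\frac38(2\xi-1)$. This is trivial for $\xi\le\frac12$ and follows from monotonicity for $\xi>\frac12$. It is equivalent to $B<\theta$, so $W>1-\theta'>0$.

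*Curvature.* Completing the square in $d\tau$ and using (A.1) gives $\hat R=W^{-1/2}(B'W^{-1/2})'$. Since $\hat g^{\xi\tau}=1/W$, we also have $\hat\Box\tau=W^{-1/2}(W^{-1/2})'$. The conformal transformation rule $RD=\hat R-\hat\Box\tau$ now gives (2.12).

*Limits.* As $\xi\to0$, $W$ has a simple pole $W\simeq1/(6\xi)$, and $B'-1\to-1/9$. Hence $\Phi$ is analytic there with $\Phi(0)=-1/3$, in agreement with (2.10).

As $\xi\to1$, the standard limits of the hypergeometric functions give $\theta\simeq36/(5\Lambda)$, where $\Lambda=-\ln(1-\xi)$. Equation (A.6) and its derivative then give

$$W\simeq\frac1{6\Lambda(1-\xi)},\qquad B'\simeq-\frac4{\Lambda^2(1-\xi)},\qquad \frac{W'}W\simeq\frac{B''}{B'}\simeq\frac1{1-\xi}.$$

Therefore $\Phi\simeq-12/[\Lambda(1-\xi)]$.

### A.3 The metrics (3.1)

With $\bar t=t-a\phi$, the metric is

$$ds^2=-f\,d\bar t^{\,2}-2a\,d\bar t\,d\phi+r^2d\phi^2+\frac{r^2}{\Delta}dr^2 .$$

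Put $\nu=d\phi/d\bar t$ and $\zeta(r,\nu)=\sqrt Z$. The Lagrangian is $-(Z-r^2\dot r^2/\Delta)^{1/2}$. Circular orbits obey $\zeta_r=0$, that is, $\nu^2=f_r/(2r)$. On them

$$\zeta_{rr}=\frac{r(\nu^2)_r}{\zeta},\qquad \zeta_{r\nu}=-\frac{2r\nu}{\zeta},\qquad \zeta_{\nu\nu}=-\frac{\Delta}{\zeta^3}.$$

Linearizing at fixed momentum $\bar L=-\zeta_\nu$ gives the squared radial frequency

$$\frac{\Delta\zeta}{r^2}\Big(\zeta_{rr}-\frac{\zeta_{r\nu}^2}{\zeta_{\nu\nu}}\Big)=\mathcal K .$$

Along the family, $d\bar L/dr=-\zeta_{r\nu}-\zeta_{\nu\nu}\nu_r=r\mathcal K/(2\nu Z^{3/2})$. Finally, $dt/d\bar t=Y>0$, $L=\bar L+aE$ and $dE=\nu\,d\bar L$. These relations give (3.3).

Comparison with (2.4) gives $\Sigma=-m(\nu^2)_rZ^{3/2}/(rY^5)$, which extends to $\mathcal K=0$ by continuity.

### A.4 The response metric

In the coordinates $(\Omega,p)$, the derivatives in (A.1) are

$$\partial_1=\partial_E\big|_\Omega=\Gamma^{-1}\partial_p,\qquad \partial_2=\partial_\Omega\big|_E=\partial_\Omega+\Omega\chi\Gamma^{-1}\partial_p .$$

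Together with (5.1), they show that $R_{\rm resp}$ is analytic when $\chi\Gamma T_H'\neq0$.

*(i)* Only the middle term of (A.1) has a double pole. Equality of the mixed derivatives of $E$ gives $\partial_\Omega\Gamma=-\Omega\,\partial_p\chi$. At $\chi=0$ we therefore have

$$G_{,1}=\frac{\Psi\,\partial_p\chi}{\Gamma^2E},\qquad G_{,2}=\frac{\Psi\,\partial_\Omega\chi}{\Gamma E},\qquad F_{,2}=-\frac{F\,\Omega\,\partial_p\chi}{\Gamma}.$$

Using $E-E_*\simeq\Gamma\chi/\partial_p\chi$ and $dp_*/d\Omega=-\partial_\Omega\chi/\partial_p\chi$ gives (5.2).

*(ii)* Here $F\propto(p-p_0)^{-l}$ and $G$ is regular. The double pole comes from $-F_{,22}/(FG)+F_{,2}^2/(2F^2G)$. Its numerical coefficient is $-l(l+1)+l^2/2$, which gives (5.3).

*(iii)* Here $FG$ is regular and nonzero, while $G\propto1/\Gamma$. Then $G_{,11}\simeq3G(\partial_p\Gamma)^2/\Gamma^4$. All the other terms of (A.1) are $O(\Gamma^{-4})$, which gives (5.4).

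*(iv)* Let $p$ be the length scale, so that $T_H\propto1/p$. Both $E$ and $\Omega L$ depend only on $w=p\Omega$, and (5.1) gives $F=-wE_w/E^2$ and $G=L/(\Omega E)$. In particular $F_{,2}=0$.

Put $\varsigma=w-w_*$ and $\epsilon=E-E_*\simeq E_{ww}\varsigma^2/2$. At the ISCO both $E$ and $\Omega L/w$ are stationary, so $\partial_w\ln|G|=1/w$ at fixed $\Omega$. Hence

$$\frac{G_{,1}}G\simeq\frac{\varsigma}{2w\epsilon},\qquad \frac{G_{,11}}G\simeq-\frac{\varsigma}{4w\epsilon^2},\qquad \frac{F_{,1}}F\simeq\frac1{2\epsilon}.$$

Equation (A.1) gives $R_{\rm resp}\simeq3\varsigma/(8wF\epsilon^2)$, which is (5.5).

*The amplitude (5.8).* The five dimensional ISCO has $X=1/(\Omega^2+2)$. There

$$\mu=h^2(1+h^2)=\frac1{(\Omega^2-1)(\Omega^2+2)^2},\qquad Z=\frac{\Omega^2}{\Omega^2+2},\qquad E=\frac{\Omega^2\sqrt Z}{\Omega^2-1},$$

$$\Gamma=\frac{E}{\Omega^4\mu},\qquad \Psi=-\frac{(\Omega^2-1)(\Omega^2+2)}{2\sqrt Z},\qquad T_H=\frac{1+2h^2}{2\pi h}.$$

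Substitution in (5.2) gives (5.8).
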